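# Sharp asymptotics for epidemics spreading along a line with fast diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $SIRT$ model of Berestycki, Roquejoffre and Rossi, an epidemic spreads in a half-plane, with diffusivity $d$, and along the road that bounds it, with diffusivity $D$. The position of the front is known up to an error $o(t)$. We determine it up to $o(1)$, for all parameters with $R_0>1$. Near the road, the solution converges to a single travelling wave located at $c_*t-\frac ka\ln t+\text{const}$, where $a$ is the decay rate of the wave. The coefficient $k$ equals $3/2$ if $D>2d$, $2$ if $D=2d$, and $3$ if $D<2d$. We also locate the most advanced point of the front. When $D=2d$, its logarithmic delay depends continuously on the exchange rates.

## 1. Context and motivation

Roads carry infections faster than the surrounding territory does. To quantify this effect, Berestycki, Roquejoffre and Rossi [6] added to the diffusive $SIR$ model a compartment of infected individuals travelling on a line. They reduced the system to their road-field model [3], proved that the epidemic has a spreading speed along the line, and showed that the line increases this speed exactly when $D>2d$. They left open the convergence of the solution to a travelling wave.

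Road-field systems have been studied in many directions. The asymptotic shape of the invaded region is described in [4] and, by Hamilton–Jacobi methods, in [15]. Travelling waves are constructed in [5], and the fundamental solution of the purely diffusive system in [1]. Nonlocal diffusion on the line is treated in [7], and predator-prey interactions in [19]. To our knowledge, the results on the nonlinear Cauchy problem all locate the front up to $o(t)$.

For the Fisher-KPP equation on the line, Bramson [9] proved convergence to a wave with a logarithmic delay of coefficient $3/2$. Proofs by PDE methods are given in [13, 16], and periodic media are treated in [14]. The two works closest to ours are the following.

- Faye, Roquejoffre and Zhang [11] obtain the coefficient $3/2$, with an error $O(1)$, for a nonlocal Kermack–McKendrick model whose structure resembles that of the road-field system.
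- J. Berestycki, Graham, Kim and Mallein [8] study travelling waves in a half-plane with the Dirichlet condition. They prove that the minimal wave is unique and that its level sets bend logarithmically. They defer the Cauchy problem to a later work.

Here we answer the convergence question of [6] in all regimes.

Several ideas come from earlier work. The comparison with a linear Dirichlet problem in a moving frame is due to [12, 13]. The selection of the shift at the diffusive scale follows [16], and correctors were used in this context in [14]. The role of harmonic functions of a quadrant appears in [8]. The exponents for the oblique derivative problem are those of reflected Brownian motion in a wedge [18].

## 2. The model

### 2.1 The $SIRT$ system

Let $S,I$ be the densities of susceptible and infected individuals in the field $\{y>0\}$, and $T$ the density of infected individuals on the road $\{y=0\}$. The model is

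$$
\begin{cases}
\partial_tI-d\Delta I+\alpha I=\beta SI,\qquad \partial_tS=-\beta SI & (y>0)\\
\partial_tT-D\partial_{xx}T=\nu I-\mu T,\qquad -d\partial_yI=\mu T-\nu I & (y=0).
\end{cases}
$$

All parameters are positive. Initially $S\equiv S_0>0$, while $I_0\not\equiv0$ and $T_0$ are nonnegative, Hölder continuous and compactly supported. The cumulative densities $u=\int_0^tT$ and $v=\int_0^tI$ vanish at $t=0$ and solve

$$
\begin{cases}
\partial_tu-D\partial_{xx}u=\nu v(t,x,0)-\mu u+T_0\\
\partial_tv-d\Delta v=f(v)+I_0\\
-d\partial_yv(t,x,0)=\mu u-\nu v(t,x,0),
\end{cases}\tag{2.1}
$$

where $f(v)=S_0(1-e^{-\beta v})-\alpha v$. Moreover $S=S_0e^{-\beta v}$.

We assume throughout that $R_0:=\beta S_0/\alpha>1$. We write $r=f'(0)=\alpha(R_0-1)$ and call $v_*$ the positive zero of $f$. System (2.1) with $I_0,T_0\equiv0$ is called *homogeneous*. We use two known facts.

**(F1)** ([6, Section 3.2] and its proofs.) The pair $(u,v)$ is positive for $t>0$ and strictly increasing in $t$. It converges locally uniformly to a bounded steady state $(u_\infty,v_\infty)$, which tends to $(\frac\nu\mu,1)v_*$ as $|x|\to\infty$, uniformly in $y$.

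**(F2)** ([3, Theorem 4.1].) Every bounded, nonnegative, nontrivial solution of the homogeneous system tends locally uniformly to $(\frac\nu\mu,1)v_*$ as $t\to+\infty$.

### 2.2 Plan of the paper

Section 3 states the convergence theorem and Section 4 describes the shape of the front. The proofs are in Section 5. Section 6 examines the role of the parameters.

## 3. Sharp analysis of the model

### 3.1 Benchmark: the plane without a line

For the Fisher-KPP equation in $\mathbb R^2$ with compactly supported data, the front lies at distance $2\sqrt{dr}\,t-2\sqrt{d/r}\,\ln t+O(1)$ from the origin [12, 17]. In the notation below, this is the value $k=2$.

### 3.2 Convergence to a wave in the presence of the line

For $a'>0$ and $b'\ge0$, set

$$
\Lambda_0=Da'^2-\frac{\mu db'}{\nu+db'},\qquad \Lambda_1=d(a'^2+b'^2)+r,\qquad c_*=\min_{a',b'}\frac{\max(\Lambda_0,\Lambda_1)}{a'}.
$$

The minimum is attained at a unique point $(a,b)$, see Lemma 5.1, and $c_*$ is the speed $c^T_{SIR}$ of [6]. Define $k$ and $p$ as follows.

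| | $D>2d$ | $D=2d$ | $D<2d$ |
|---|---|---|---|
| $k$ | $3/2$ | $2$ | $3$ |
| $p$ | $1$ | $1+\frac2\pi\arctan\frac{c_*\nu}{d\mu}$ | $2$ |

Finally, let

$$m(t)=c_*t-\frac ka\ln t .$$

**Theorem 3.1.** *The homogeneous system has a travelling wave $(\varphi(x-c_*t),\psi(x-c_*t,y))$ with the following properties. It decreases strictly in its first variable, from $(\frac\nu\mu,1)v_*$ to $(0,0)$, the limits being locally uniform in $y$. For every $(I_0,T_0)$ there are $x_+,x_-\in\mathbb R$ such that, with $\xi_\pm=|x|-m(t)-x_\pm$,*

$$
\begin{aligned}
u(t,x)&=\varphi(\xi_\pm)+u_\infty(x)-\tfrac\nu\mu v_*+o(1),\\
v(t,x,y)&=\psi(\xi_\pm,y)+v_\infty(x,y)-v_*+o(1)
\end{aligned}
$$

*as $t\to+\infty$, uniformly in $\pm x\ge0$ and locally uniformly in $y\geq0$.*

This contains the spreading theorem of [6]. In the original unknowns, it says that the epidemic becomes a pulse of fixed shape.

**Proposition 3.2.** *With the same uniformity,*

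$$T(t,x)=-c_*\varphi'(\xi_\pm)+o(1),\qquad I(t,x,y)=-c_*\partial_\xi\psi(\xi_\pm,y)+o(1).$$

*For $\theta\in(0,v_*)$ and $y\ge0$, there are constants $\tau_\pm$ such that the time at which $v(\cdot,x,y)$ reaches $\theta$ is*

$$\frac{|x|}{c_*}+\frac{k}{ac_*}\ln|x|+\tau_\pm+o(1)\qquad\text{as }x\to\pm\infty .$$

## 4. Effects of the line on the shape of the front

For $\theta\in(0,v_*)$, let $X_\theta(t,y)=\sup\{x: v(t,x,y)\ge\theta\}$.

**Theorem 4.1.** *If $D\le2d$ then, as $t\to+\infty$ and uniformly for $0\le y\le\sqrt t$,*

$$X_\theta(t,y)=m(t)+\frac{p-1}a\ln(1+y)+O(1).$$

*In all cases, $\sup_{y\ge0}X_\theta(t,y)=c_*t-\frac{k'}a\ln t+O(1)$, where*

$$
k'=k-\frac{p-1}2=\begin{cases}3/2&\text{if }D>2d\\ 2-\frac1\pi\arctan\frac{c_*\nu}{d\mu}&\text{if }D=2d\\ 5/2&\text{if }D<2d.\end{cases}
$$

Here is an informal guide to these values. Ahead of the front, once the exponential decay is factored out, the solution obeys a linear problem in a quadrant.

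- If $D>2d$, the mass stays near the road and the problem is effectively one-dimensional.
- If $D<2d$, the road acts at large scales as an absorbing boundary.
- If $D=2d$, mass is conserved but is transported along the road, which produces an oblique derivative condition.

In each case the limiting problem has a self-similar solution that behaves like $t^{-k}H$ near the corner, where $H$ is harmonic and homogeneous of degree $p$. We trap the solution between barriers built on this profile, show that their amplitudes can be made arbitrarily close, and conclude with a Liouville-type result.

## 5. Proofs

The letters $C$ and $\gamma$ denote large and small positive constants, which may change from line to line. We work on the side $x>0$, the other side being symmetric.

### 5.1 The moving frame

Extend $f$ by $rv$ for $v<0$, so that $f'\le r$. We use the following form of the comparison principle. Take a subsolution and a supersolution which both satisfy the exchange condition, and whose difference is bounded above on bounded time intervals. If they are ordered on the parabolic boundary of a region (the road is not part of that boundary), they are ordered inside. *Each differential inequality is needed only where the corresponding components are in the wrong order.* To prove this, add $\varepsilon e^{Ct}\big(\frac\nu{2\mu}(1+x^2),1+x^2+y^2\big)$ to the supersolution. All three conditions become strict, so there is no first contact point.

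Comparison with a large multiple of $e^{\Lambda t-a'x}\big(\frac{\nu+db'}\mu,e^{-b'y}\big)$, where $\Lambda=\max(\Lambda_0,\Lambda_1)(a',b')$, gives

$$u\le Ce^{\Lambda t-a'x},\qquad v\le Ce^{\Lambda t-a'x-b'y},\tag{5.1}$$

with $C$ locally bounded in $(a',b')$.

Given a minimiser $(a,b)$ in the definition of $c_*$, set

$$h=\frac d{\nu+db},\quad \mu_1=\frac{\mu\nu}{\nu+db},\quad q=2Da-c_*,\quad \sigma=c_*a-\Lambda_0(a,b).$$

Let $\kappa=q/(\mu_1h)$ if $D\ge2d$, and $\kappa=1$ if $D<2d$.

**Lemma 5.1.** *The minimiser exists and is unique. We have $\Lambda_1(a,b)=c_*a$, $\kappa>0$ and $c_*-2da=2db\kappa$. If $D>2d$, then $b>0$ and $\sigma=0$. If $D\le 2d$, then $(a,b)=(\sqrt{r/d},0)$ and $\sigma=(2d-D)a^2$. If $D=2d$, then $\kappa=c_*\nu/(d\mu)$.*

*Proof.* Let $c_i=\Lambda_i/a'$. The function $c_1$ is coercive, so a minimiser exists. The only local minimum point of $c_1$ is $(\sqrt{r/d},0)$, and there $c_0\le c_1$ if and only if $D\le2d$. This settles the case $D\le 2d$.

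Let $D>2d$. At a minimiser, $c_0>c_1$ is impossible because $\partial_{b'}c_0<0$, and $c_1>c_0$ is impossible by the above. Hence $c_0=c_1=c_*$, and

$$a\nabla c_0=(q,-\mu_1h),\qquad a\nabla c_1=(2da-c_*,2db)\ne0 .$$

If $b=0$, some direction pointing into $\{b'>0\}$ decreases both functions. So $b>0$, and the two gradients have opposite directions, which gives $c_*-2da=2db\kappa$. The numbers $q$ and $c_*-2da$ therefore have the same sign. Their sum is $2(D-d)a>0$, so $\kappa>0$. Finally, by convexity of $\Lambda_0$ and strict convexity of $\Lambda_1$, the midpoint of two distinct minimisers would be a minimiser with $c_1<c_*$. ∎

Let $\xi=x-m(t)$ and $v=e^{-a\xi-by}V(t,\xi,y)$. The exchange condition becomes

$$u=\frac{\nu+db}\mu e^{-a\xi}\,\mathcal TV,\qquad \mathcal TV:=(V-hV_y)|_{y=0}.$$

Thus every function $V$ determines a pair satisfying the exchange condition. We write $V\preceq W$ when $V\le W$ and $\mathcal TV\le\mathcal TW$. Away from the supports of $I_0$ and $T_0$, the other two equations read $\mathcal LV+\mathcal N(V)=0$ and $\mathcal RV=0$, where

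$$
\begin{aligned}
\mathcal LV&=V_t-d\Delta V+2db(V_y-\kappa V_\xi)+\tfrac kt\big(\tfrac1aV_\xi-V\big),\\
\mathcal RV&=\Big[\partial_t-D\partial_\xi^2+q\partial_\xi+\sigma+\tfrac kt\big(\tfrac1a\partial_\xi-1\big)\Big]\mathcal TV+\mu_1(\mathcal TV-V|_{y=0}),
\end{aligned}
$$

and $\mathcal N(V)=e^{a\xi+by}(rv-f(v))$. The term $\mathcal N$ is nondecreasing in $V$, and $0\le\mathcal N(V)\le Ce^{-a\xi-by}V^2$. For $D\ge2d$ we have, on the road,

$$q\partial_\xi\mathcal TV+\mu_1(\mathcal TV-V)=\mu_1h(\kappa V_\xi-V_y)-qhV_{\xi y}.\tag{5.2}$$

We denote by $\mathcal L^\infty,\mathcal R^\infty$ the operators without the terms in $k/t$. They correspond to the frame $\xi=x-c_*t$.

In the quadrant $Q=\{\xi>0,\,y>0\}$, write $X=(\xi,y)=\rho(\sin\vartheta,\cos\vartheta)$. The road is $\vartheta=\pi/2$, where $\kappa\partial_\xi-\partial_y=\kappa\partial_\rho+\rho^{-1}\partial_\vartheta$. Set

$$\ell=\xi+\kappa y\asymp\rho,\qquad w=(1+\ell^2/t)^{-4},\qquad Q_R=\overline Q\cap\{\rho\ge R\}.$$

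Let $H=\ell$ if $D>2d$, and $H=\rho^p\sin p\vartheta$ if $D\le2d$. When $D=2d$, the definition of $p$ means exactly that $H_y=\kappa H_\xi$ on the road.

### 5.2 The self-similar profile

**Lemma 5.2.** *Let $D\le2d$. There is a function $\Phi$, smooth in $\overline Q\setminus\{0\}$, such that*

$$-d\Delta\Phi-\tfrac12X\cdot\nabla\Phi=(k-\tfrac p2)\Phi,\qquad|\nabla^n\Phi|\le C_n\rho^{p-n}e^{-\gamma\rho^2}\quad(n\geq0).$$

*The ratio $\Phi/H$ extends to a positive continuous function on $\overline Q$, equal to $1$ at the origin. If $D=2d$, then $\Phi_y=\kappa\Phi_\xi$ on the road.*

*Proof.* If $D<2d$, take $\Phi=2\xi ye^{-\rho^2/4d}$. Let $D=2d$. After a dilation we may assume $d=1$.

*Existence.* We use weighted spaces, as in [10]. Let $G=e^{\varepsilon\rho^2}$, and let $\mathcal V$ be the space of functions vanishing on $\{\xi=0\}$ with $\int_Q(|\nabla\Phi|^2+(1+\rho^2)\Phi^2)G<\infty$. It embeds compactly in $L^2(G)$. Put $\mathsf A\nabla\Phi=(\Phi_\xi+\kappa\Phi_y,\Phi_y-\kappa\Phi_\xi)$. Then $\operatorname{div}\mathsf A\nabla=\Delta$, and the oblique condition is the associated conormal condition. The form

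$$\mathfrak a(\Phi,\chi)=\int_Q\mathsf A\nabla\Phi\cdot\nabla(\chi G)-\frac12\int_Q(X\cdot\nabla\Phi)\chi G$$

is continuous on $\mathcal V$. It is coercive for small $\varepsilon$, because

$$\mathfrak a(\Phi,\Phi)=\int_Q\Big(|\nabla\Phi|^2+2\varepsilon\Phi\,X\cdot\mathsf A\nabla\Phi+\tfrac12(1+\varepsilon\rho^2)\Phi^2\Big)G .$$

Its solution operator $\mathcal G$ is thus compact on $L^2(G)$. Testing with negative parts shows that $\mathcal G$ preserves positivity. For a nontrivial $0\le\chi\in C_c^\infty(Q)$, the strong maximum principle gives $\mathcal G\chi\ge\gamma\chi$, so the spectral radius is positive. The Krein–Rutman theorem yields a nontrivial $\Phi\ge0$ in $\mathcal V$ and a number $\lambda$ such that

$$\mathcal P\Phi:=-\Delta\Phi-\tfrac12X\cdot\nabla\Phi-\lambda\Phi=0,$$

together with both boundary conditions. This function is smooth away from the corner. Elliptic estimates on balls of radius $1/\rho$ give Gaussian decay of all its derivatives. By the strong maximum principle and Hopf's lemma, $\Phi/H$ is positive and continuous on $\overline Q\setminus\{0\}$.

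*The corner.* By the intermediate value theorem, there is $p_1\in(p,2)$ with $\kappa(p+1)\sin\frac{p_1\pi}2+p_1\cos\frac{p_1\pi}2=0$. Then $H_1=\rho^{p+1}\sin p_1\vartheta$ satisfies both boundary conditions, $H_1\asymp\rho H$, and $\Delta H_1\asymp H/\rho$. Since $\mathcal PH=O(H)$, we get $\mathcal P(H-H_1)\ge0\ge\mathcal P(H+H_1)$ near the origin.

The weak maximum principle holds for $\mathcal P$ in small sectors, by testing with the positive part and using Poincaré's inequality. So, if $\underline M(s)$ and $\overline M(s)$ are the extrema of $\Phi/H$ on $\{\rho=s\}$, with $s$ small,

$$(1-Cs)\underline M(s)\le\Phi/H\le(1+Cs)\overline M(s)\qquad\text{for }\rho\le s.$$

It follows that these extrema have limits $0<\underline M\le\overline M<\infty$ as $s\to0$. Rescaled elliptic estimates then give $|\nabla^n\Phi|\le C_n\rho^{p-n}$.

Along a sequence $s\to0$, the functions $s^{-p}\Phi(sX)$ converge in $C^1_{loc}(\overline Q\setminus\{0\})$ to a harmonic function $\Phi_0\le\overline MH$ with the same boundary conditions. The extrema of $\Phi_0/H$ on $\{\rho=1\}$ are $\underline M$ and $\overline M$. The strong maximum principle and Hopf's lemma force $\Phi_0=\overline MH$. Hence $\underline M=\overline M$, and we normalise this value to $1$.

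*The eigenvalue.* The harmonic function $H^*=\rho^{2-p}\sin((2-p)\vartheta)$ is positive in $Q$ and satisfies $H^*_y=-\kappa H^*_\xi$ on the road. By Green's formula,

$$\int_QH^*\Delta\Phi=-\kappa\int_0^\infty\partial_\xi(H^*\Phi)(\xi,0)\,d\xi=0 .$$

Also $-\int_QH^*X\cdot\nabla\Phi=(4-p)\int_QH^*\Phi$. Therefore $\lambda=2-p/2$. ∎

For $D\le2d$, define $\Gamma=\Gamma_0=t^{p/2}\Phi(X/\sqrt t)$. It solves $\Gamma_t=d\Delta\Gamma+\frac kt\Gamma$.

For $D>2d$ a corrector is needed. Let $d_0=D+qh\kappa$ and $d_1=d(1+\kappa^2)$, and define $\eta$ and $D_*$ by

$$D_*=d_1-2db\,\eta=d_0+\mu_1h\,\eta,\qquad\text{so that}\quad D_*=\frac{2db\,d_0+\mu_1h\,d_1}{2db+\mu_1h}>0.$$

Let $F$ and $G$ be functions of $(t,\ell)$, with primes denoting $\partial_\ell$. Suppose that, for some function $N$, we have $|\partial_t^i\partial_\ell^nF|+\ell^2|\partial_t^i\partial_\ell^nG|\le Ct^{-i}\ell^{-n}N$ for $i\le1$, $n\le4$. Put $\mathcal MF=F_t-D_*F''-\frac ktF$. A direct computation, using (5.2) and $y\le\ell/\kappa$, gives for $\rho\ge1$

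$$
\begin{aligned}
\mathcal L\big(F+y(\eta F''+G)\big)&=\mathcal MF+2db\,G+O\big(\ell^{-1}(\ell^{-2}+t^{-1})N\big),\\
\mathcal R\big(F+y(\eta F''+G)\big)&=\mathcal MF-\mu_1h\,G+O\big(\ell^{-1}(\ell^{-2}+t^{-1})N\big).
\end{aligned}\tag{5.3}
$$

Since $k=3/2$, the function $\Gamma_0=\ell e^{-\ell^2/4D_*t}$ solves $\mathcal M\Gamma_0=0$. We define $\Gamma=\Gamma_0+\eta y\Gamma_0''$.

Let $j=0,1,2$ according as $D<2d$, $D=2d$, $D>2d$. From Lemma 5.2, (5.2) and (5.3) we obtain in all cases, for $t,\rho\ge1$,

$$|\mathcal L\Gamma|\le C\rho^{p-3}w,\qquad|\mathcal R\Gamma|\le C\rho^{p-1-j}w,\tag{5.4}$$

$$|\Gamma|,\ |\mathcal T\Gamma|\le C\rho^pe^{-\gamma\rho^2/t},\qquad \Gamma,\ \mathcal T\Gamma\ge-Ct\rho^{p-3}w.\tag{5.5}$$

The last bound holds because $\Gamma$ and $\mathcal T\Gamma$ differ from $\Gamma_0\ge0$ by $O(\rho^{p-1}e^{-\gamma\rho^2/t})$. As $t\to\infty$, $\Gamma\to H$ with all derivatives, locally uniformly in $Q_1$.

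### 5.3 Sub and supersolutions

The next function absorbs the errors (5.4). Let $Z_\delta=e^{2b((1-\delta)y-\kappa\xi)}$ if $D>2d$, and $Z_\delta=0$ otherwise.

**Lemma 5.3.** *Let $\delta\in\{\frac14,\frac12\}$. There are constants $R,t_0,M$, a function $\Psi$, and a nonempty compact set $K$, with $K\subset Q$ if $D\le2d$ and $K\subset(0,\infty)\times\{0\}$ if $D>2d$, such that for $t\ge t_0$ and $X\in Q_R$,*

$$\Psi\asymp\rho^{p-\delta}w+Z_\delta,\qquad\mathcal T\Psi\asymp\rho^{p-\delta}w,$$

$$\mathcal L\Psi\ge\gamma\rho^{p-\delta-2}w,\qquad\mathcal R\Psi\ge\gamma\rho^{p-\delta-j}w,\tag{5.6}$$

*with one exception on the set $X\in\sqrt tK$. There, if $D\le2d$, the first inequality holds after adding $Mt^{-1-\delta/2}\Gamma$ to its left side. If $D>2d$, the second holds after adding $Mt^{-1-\delta/2}\mathcal T\Gamma$.*

*The limit $\Psi^\infty_\delta=\lim_{t\to\infty}\Psi$ satisfies the same estimates for $\mathcal L^\infty,\mathcal R^\infty$, with $w=1$ and no exception.*

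*Proof.* Let $\omega=\ell^2/(t+\ell^2)$. Then $w_t=4\omega w/t$, $|\nabla^nw|\le C_n\omega\rho^{-n}w$ for $n\ge1$, and $w_y=\kappa w_\xi$.

*Case $D\le2d$.* Take $\Psi=\rho^{p-\delta}g(\vartheta)w$, where

$$g=\sin p'\vartheta+\varepsilon\Big(4-\vartheta^{3/2}-(\tfrac\pi2-\vartheta)^{3/2}\Big)>0.$$

Choose $p'\in(p-\delta,p)$ close to $p-\delta$, and then $\varepsilon$ small. With $\Theta=\vartheta^{-1/2}+(\frac\pi2-\vartheta)^{-1/2}$, we then have

$$-g''-(p-\delta)^2g\ge\gamma\Theta g .$$

Indeed, the term $\frac34\varepsilon\Theta$ dominates near the endpoints, and $(p'^2-(p-\delta)^2)\sin p'\vartheta$ dominates elsewhere. If $D=2d$ we also have $\kappa(p-\delta)g(\frac\pi2)+g'(\frac\pi2)>0$, since $\kappa\sin s+\cos s>0$ for $0<s<p\pi/2$.

In the field,

$$\frac{\mathcal L\Psi}\Psi\ge\frac{\gamma\Theta-C\omega}{\rho^2}+\frac{4\omega-k-C/\rho}t .$$

Recall that $k\le3$, and take $R$ large. The right side is at least $\gamma\rho^{-2}$ when $\rho/\sqrt t$ is small or large. In the remaining range the same holds if $\vartheta$ is close to $0$ or $\pi/2$. What is left lies in $\sqrt tK$ with $K\subset Q$ compact. There $\mathcal L\Psi\ge-Ct^{(p-\delta)/2-1}$ and $\Gamma\ge\gamma t^{p/2}$, which determines $M$.

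On the road,

$$\frac{\mathcal R\Psi}\Psi\ge\sigma+\frac{q\Psi_\xi-\mu_1h\Psi_y}\Psi-\frac C{\rho^2}+\frac{4\omega-k-C/\rho}t ,$$

and the last term is always at least $-C\rho^{-2}$. If $D<2d$, then $\sigma>0$ and the second term is $O(1/\rho)$. If $D=2d$, the second term is at least $\gamma/\rho$. This proves (5.6).

*Case $D>2d$.* Let $F=\ell^{1-\delta}w$. Then

$$\frac{\mathcal MF}F\ge\frac{D_*\delta(1-\delta)-C\omega}{\ell^2}+\frac{4\omega-k}t .$$

So we can choose a nontrivial $0\le\zeta\in C_c^\infty(0,\infty)$ such that $G=\zeta(\ell/\sqrt t)\ell^{-2}F$ satisfies $\mathcal MF+2db\,G\ge\gamma(\ell^{-2}+t^{-1})F$ everywhere. Take

$$\Psi=F+y(\eta F''+G)+Z_\delta,\qquad K=\operatorname{supp}\zeta\times\{0\}.$$

We have $\mathcal LZ_\delta=(4db^2\delta(1-\delta)+O(1/t))Z_\delta\ge0$ for large $t$, while $\mathcal TZ_\delta$ and $\mathcal RZ_\delta$ are $O(e^{-2b\kappa\xi})$. Now (5.3), with $N=F$ and $R$ large, gives (5.6), except for the road inequality on $\sqrt tK$. There $\mathcal R\Psi\ge-Ct^{(1-\delta)/2-1}$ and $\mathcal T\Gamma\ge\gamma\sqrt t$, which determines $M$.

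In both cases the last statement follows by letting $t\to\infty$ with $X$ fixed. ∎

From now on, $\Psi,K,M$ correspond to $\delta=1/2$. By (5.5), there is $C_2$ such that

$$\pm\Gamma\preceq C_2t^{1/4}\Psi.\tag{5.7}$$

On $\sqrt tK$, define $J=V/\Gamma$ if $D\le2d$, and $J=\mathcal TV/\mathcal T\Gamma$ if $D>2d$. The same ratio with $\Psi$ in place of $V$ is $O(t^{-1/4})$.

**Lemma 5.4.** *After enlarging $R$ and $t_0$, there is $C_1\ge1$ with the following property. Let $\lambda>0$, let $A(t)\ge0$ be defined on an interval starting at $t_1\ge t_0$, and put $W^\pm=A\Gamma\pm\lambda\Psi$.*

*(i) Suppose that $C_1(1+A)\le\lambda$, and that either $A'=M\lambda t^{-5/4}$, or $A$ is constant and $J\le A$. If $V\preceq W^+$ in $Q_R$ at time $t_1$, this holds on the whole interval.*

*(ii) Suppose that $C_1A(1+A)\le\lambda$, and that either $A'=-M\lambda t^{-5/4}$, or $A$ is constant and $J\ge A$. If $W^-\preceq V$ in $Q_R$ at time $t_1$, this holds on the whole interval.*

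*Proof.* We have $A\le\lambda$. For $R$ large, (5.4)–(5.6) give

$$\pm\mathcal LW^\pm\ge\gamma\lambda\rho^{p-5/2}w,\qquad\pm\mathcal RW^\pm\ge0 .$$

When $A$ is constant, one of these inequalities may fail on $\sqrt tK$. It is not needed there, since the assumption on $J$ puts the corresponding components in the right order.

For (ii) we must also absorb $\mathcal N(W^-)$ where $W^->0$. At such points $\Gamma>\Psi$. If $D\le2d$, then $\Gamma\le C\xi\rho^{p-1}w$, so $\xi\ge\gamma\sqrt\rho$. If $D>2d$, then $a\xi+by\ge\gamma\rho$. In both cases $\mathcal N(W^-)\le CA^2e^{-\gamma\sqrt\rho}\rho^{2p}w$. Since $A^2\le\lambda$, this is absorbed for $R$ large. We now fix $R$.

It remains to find $C_1$ such that $\pm\Gamma\preceq C_1\Psi$ and $V\preceq C_1\Psi$ on the lateral boundary. On $\{\rho=R\}$ this is clear. On $\{\xi=0\}$ with $D>2d$, both $|\Gamma|$ and $V$ are at most $Ce^{by}=CZ_{1/2}$. On $\{\xi=0\}$ with $D\le2d$, we have $\Gamma=0$, and (5.1) with $(a',b')=(a,t^{-1/2})$ gives

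$$V\le C\min\big(1,\,t^ke^{-y/\sqrt t}\big)\le C\min\big(1,\,t^{1/4}e^{-y/(4k\sqrt t)}\big)\le Cy^{1/2}w\le C\Psi .$$

The comparison principle concludes the proof. ∎

**Lemma 5.5.** *For large $t$ we have $\gamma\le J\le C$ and, in $Q_R$,*

$$V\le C(\rho^pw+Z_{1/2}),\qquad \mathcal TV\le C\rho^pw.$$

*If $D\le2d$, we also have $V\ge\gamma\Gamma-C\Psi$.*

*Proof.* Fix $t_1\geq t_0$ with $4Mt_1^{-1/4}\le1/(4C_1)$. By (5.1), at any fixed time $V$ and $\mathcal TV$ decay faster than every exponential in $\overline Q$. So (i) applies with $A=4M\lambda(t_1^{-1/4}-t^{-1/4})$ and $\lambda$ large.

Next take $A=\lambda\big(\frac1{4C_1}+4Mt^{-1/4}\big)$. At time $t_1$, both components of $W^-/\lambda$ are independent of $\lambda$ and, by (5.5), negative outside a compact set. Since $u,v>0$, (ii) applies for $\lambda$ small. The two comparisons give all the claims. ∎

### 5.4 Convergence at the diffusive scale

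**Lemma 5.6.** *Let $t_n\to\infty$. The following holds along a subsequence.*

*If $D\le2d$, then $t_n^{-p/2}V(t_ns,\sqrt{t_n}Y)$ converges locally uniformly in $(0,\infty)\times Q$ to a solution of $\tilde V_s=d\Delta\tilde V+\frac ks\tilde V$.*

*If $D>2d$, then $t_n^{-1/2}\,\mathcal TV(t_ns,\sqrt{t_n}z)$ converges locally uniformly in $(0,\infty)^2$ to a solution of $\tilde V_s=D_*\tilde V_{zz}+\frac ks\tilde V$.*

*Proof.* If $D\le2d$, the rescaled functions are locally bounded by Lemma 5.5, and the rescaled drift and nonlinear terms tend to $0$. Interior parabolic estimates give the result.

Let $D>2d$. Let $\mathcal H$ be the space of pairs $\mathbf w=(U,W(\cdot))$ with the Hilbert norm

$$\|\mathbf w\|^2=\frac{2b}{2db+\mu_1h}\Big(dU^2+\mu_1h\int_0^\infty W^2e^{-2by}dy\Big).$$

The vector $\mathbf 1=(1,1)$ has norm one. Write $\mathbf w^\perp=\mathbf w-\langle\mathbf w,\mathbf 1\rangle\mathbf 1$. On pairs with $U=\mathcal TW$, the operator

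$$\mathsf L\mathbf w=\big(\mu_1(W(0)-U),\ dW''-2dbW'\big)$$

is symmetric, and $-\langle\mathsf L\mathbf w,\mathbf w\rangle$ is a positive multiple of $(W(0)-U)^2+h\int W'^2e^{-2by}$. Hardy's inequality $b^2\int(W-W(0))^2e^{-2by}\le\int W'^2e^{-2by}$ yields

$$-\langle\mathsf L\mathbf w,\mathbf w\rangle\ge\gamma\|\mathbf w^\perp\|^2.\tag{5.8}$$

Let $\mathsf B=\operatorname{diag}(-q,2db\kappa)$, $\mathsf D=\operatorname{diag}(D,d)$ and $\chi=(-h\kappa,\kappa y)$. One checks that

$$\mathsf L\mathbf 1=0,\qquad\mathsf L\chi=-\mathsf B\mathbf 1,\qquad\langle\mathsf B\mathbf 1,\mathbf 1\rangle=0,\qquad\langle\mathsf D\mathbf 1+\mathsf B\chi,\mathbf 1\rangle=D_*.\tag{5.9}$$

Put $\varepsilon=t_n^{-1/2}$, $t=t_ns$, and $\mathbf w(s,z)=\varepsilon s^{-k}(\mathcal TV,V)\big(t,\frac z\varepsilon+\frac ka\ln t\big)$. Then

$$\mathbf w_s=\varepsilon^{-2}\mathsf L\mathbf w+\varepsilon^{-1}\mathsf B\mathbf w_z+\mathsf D\mathbf w_{zz}+\mathbf n,\tag{5.10}$$

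where $\mathbf n$ comes from $\mathcal N$. All bounds below are locally uniform in $(s,z)\in(0,\infty)^2$ and uniform in $\varepsilon$.

By (5.1) with $(a',b')=(a,b)$ and local parabolic estimates, $V$ and its derivatives are $O(t^k)$ for $\xi\ge0$. Hence the $\xi$-derivatives of $\mathcal N(V)$ are $O(t^{2k}e^{-a\xi})$, and $\|\partial_z^i\mathbf n\|=O(\varepsilon)$ for every $i\geq0$. By Lemma 5.5,

$$V\le C\big(\rho+\min(Z_{1/2},t^k)\big)\le C\big(\rho+t^{k/2}e^{-b\kappa\xi+by/2}\big),$$

so $\|\mathbf w\|=O(1)$.

Multiply (5.10) by $\zeta^2\mathbf w$, where $\zeta\in C_c^\infty((0,\infty)^2)$, and integrate in $z$. The drift contributes $-\varepsilon^{-1}\int\zeta\zeta_z\langle\mathsf B\mathbf w,\mathbf w\rangle$. By (5.9), $|\langle\mathsf B\mathbf w,\mathbf w\rangle|\le C\|\mathbf w\|\|\mathbf w^\perp\|$, so (5.8) and Young's inequality control this term. We obtain

$$\sup_s\int\zeta^2\|\mathbf w\|^2dz+\iint\zeta^2\|\mathbf w_z\|^2\le C_\zeta\iint_{\operatorname{supp}\zeta}\big(\|\mathbf w\|^2+\|\mathbf n\|^2\big).$$

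The same inequality holds for each $\partial_z^i\mathbf w$. By induction and Sobolev's embedding, $\|\partial_z^i\mathbf w\|=O(1)$ for all $i$. At fixed $z$, (5.10) now gives

$$\tfrac12\partial_s\|\mathbf w^\perp\|^2\le-\gamma\varepsilon^{-2}\|\mathbf w^\perp\|^2+C\varepsilon^{-1}\|\mathbf w^\perp\|.$$

Hence $\|\mathbf w^\perp\|=O(\varepsilon)$, and likewise for its $z$-derivatives.

Let $P=\langle\mathbf w,\mathbf 1\rangle+\varepsilon\langle\mathbf w_z,\chi\rangle$. By (5.9), the singular terms cancel in $P_s$, and

$$P_s=\langle\mathbf w_{zz},\mathsf D\mathbf 1+\mathsf B\chi\rangle+O(\varepsilon)=D_*P_{zz}+O(\varepsilon).$$

So $P$ is locally Lipschitz, uniformly in $\varepsilon$, and a subsequence converges to a solution of the heat equation. The first component of $\mathbf w$ is $P+O(\varepsilon)$, and $\varepsilon\ln t\to0$. The lemma follows. ∎

**Proposition 5.7.** *There is $A_*>0$ such that, for every $\varepsilon>0$ and all large $t$, we have in $Q_R$*

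$$|V-A_*\Gamma|\le2\varepsilon|\Gamma|+C_\varepsilon\Psi,\qquad|\mathcal TV-A_*\mathcal T\Gamma|\le2\varepsilon|\mathcal T\Gamma|+C_\varepsilon\mathcal T\Psi .$$

*Proof.* Let $A_*=\limsup_{t\to\infty}\max_{\sqrt tK}J$, which is finite and positive by Lemma 5.5. We may assume $2\varepsilon<A_*$.

*Upper bound.* Choose $t_1$ such that $J\le A_*+\varepsilon$ for $t\ge t_1$. Lemma 5.4(i), with $A=A_*+\varepsilon$ and $\lambda$ large, gives

$$V\preceq(A_*+\varepsilon)\Gamma+C_\varepsilon\Psi\qquad(t\ge t_1).\tag{5.11}$$

*Lower bound.* Let $(t_n)$ realise the upper limit, and let $\tilde V$ be given by Lemma 5.6. Since (5.11) holds for every $\varepsilon$, we have $\tilde V\le A_*\Gamma_0$. Equality holds at $s=1$ at some point of $K$, and both functions solve the same parabolic equation. By the strong maximum principle they coincide for $s\le1$. So, for any $\tau\in(0,1)$ and $n$ large,

$$J\ge A_*-\varepsilon\qquad\text{for }\tau t_n\le t\le t_n .$$

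Choose $\tau$ with $4MC_2A_*\tau^{1/4}\le\varepsilon$, and let $\lambda=C_2A_*(\tau t_n)^{1/4}$. Fix $n$ so large that also $\lambda\ge C_1A_*(1+A_*)$. By (5.7), $(A_*-\varepsilon)\Gamma-\lambda\Psi\preceq0$ at time $\tau t_n$. Apply Lemma 5.4(ii) first on $[\tau t_n,t_n]$ with $A=A_*-\varepsilon$, and then on $[t_n,\infty)$ with

$$A(t)=A_*-\varepsilon-4M\lambda\big(t_n^{-1/4}-t^{-1/4}\big)\ge A_*-2\varepsilon .$$

We obtain $A(t)\Gamma-\lambda\Psi\preceq V$ for all $t\ge t_n$. Together with (5.11), this is the claim. ∎

### 5.5 Convergence to the wave

Consider a bounded nonnegative solution of the homogeneous system defined for all $t\in\mathbb R$. Write it as $v=e^{-a\xi-by}V$, now with $\xi=x-c_*t$. Let $E=(1+\rho)^{p-1/2}+Z_{1/2}$. We say that the solution has *amplitude* $A>0$ if, for every $\varepsilon>0$,

$$|V-AH|\le\varepsilon H+C_\varepsilon E\quad\text{in }\mathbb R\times\overline Q,$$

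and the same holds on the road with $\mathcal TV$ in place of $V$.

Translating such a solution by $x_0$ to the right multiplies its amplitude by $e^{ax_0}$. Indeed $|\nabla H|\le C\rho^{p-1}$, and $H+e^{by}\le CE$ when $\xi\ge0$ is bounded.

**Lemma 5.8.** *Two solutions with the same amplitude coincide.*

*Proof.* Let $\overline H=H+\Psi^\infty_{1/4}$. By Lemma 5.3 and the limit of (5.4), for $R'$ large we have in $Q_{R'}$

$$\mathcal L^\infty\overline H>0,\qquad\mathcal R^\infty\overline H>0,\qquad\overline H\ge H+\gamma(\rho^{p-1/4}+Z_{1/4}),\qquad\mathcal T\overline H\ge H+\gamma\rho^{p-1/4}.$$

Let $W=V_1-V_2$. For $L>0$ and $\xi\ge-L$, set $P(\xi,y)=\overline H(\xi+L+R',y)$. Let $\lambda$ be the supremum of $W/P$ and $\mathcal TW/\mathcal TP$ over $t\in\mathbb R$, $\xi\ge-L$, $y\ge0$.

Both ratios tend to $0$ as $|X|\to\infty$, uniformly in $t$. For $\xi\ge0$ this follows from $|W|\le2\varepsilon H+2C_\varepsilon E$ and its analogue on the road, since $H=O(P)$ and $E=o(P)$. For $\xi\le0$ it follows from $|W|\le Ce^{a\xi+by}$. On $\{\xi=-L\}$, both ratios are at most $C_3e^{-aL}$, with $C_3$ independent of $L$.

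Suppose that $\lambda>C_3e^{-aL}$. After translating in time and passing to a limit, we may assume that the supremum is attained at a point with $\xi>-L$. Let $G=\lambda P-W\succeq0$. There are three possibilities.

- If $G$ vanishes at a point with $y>0$, then $\mathcal L^\infty G\le0$ there. But $W>0$ at that point, so $\mathcal L^\infty G=\lambda\mathcal L^\infty P+\mathcal N(V_1)-\mathcal N(V_2)>0$.
- If $\mathcal TG$ vanishes, then $\mathcal R^\infty G\le-\mu_1G\le0$ there. But $\mathcal R^\infty G=\lambda\mathcal R^\infty P>0$.
- If $G$ vanishes at a point with $y=0$, then $G_y\ge0$ there. So $\mathcal TG=0$, which is the previous case.

Each case is contradictory, so $W\le C_3e^{-aL}\,\overline H(\xi+L+R',y)$, and similarly on the road. Since $\overline H$ grows polynomially in its first variable, letting $L\to\infty$ gives $W\preceq0$. Exchanging the two solutions concludes the proof. ∎

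*Proof of Theorem 3.1.* Let $t_n\to\infty$. By parabolic estimates, a subsequence of $(u,v)(t_n+t,m(t_n)+x,y)$ converges locally uniformly to a solution of the homogeneous system defined for all $t$. We have $m(t_n+t)-m(t_n)\to c_*t$, $\Gamma\to H$, and $\mathcal TH=H+O(\rho^{p-1})$. So Proposition 5.7 shows that this solution has amplitude $A_*$.

By Lemma 5.8, the limit does not depend on the sequence. By the same lemma, it is invariant under $(t,x)\mapsto(t+s,x+c_*s)$. It is therefore a travelling wave. Let $(\varphi,\psi)$ be its translate of amplitude $1$, which is independent of the data, and let $x_+=\frac1a\ln A_*$. We have shown that

$$(u,v)(t,m(t)+x_++\xi,y)\to(\varphi(\xi),\psi(\xi,y))\quad\text{locally uniformly}.\tag{5.12}$$

The amplitude condition shows that the wave is nontrivial and vanishes as $\xi\to+\infty$. By (F2), it tends to $(\frac\nu\mu,1)v_*$ as $\xi\to-\infty$. It is nonincreasing by (F1). The strong maximum principle and Hopf's lemma, applied to its $\xi$-derivative, make the monotonicity strict.

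It remains to prove uniformity in $x\ge0$. Let $y$ stay bounded and let $L$ be large. The region $|\xi_+|\le L$ is covered by (5.12) and (F1). For $\xi_+\ge L$, the solution is small by Lemma 5.5, and so is the wave. For $\xi_+\le-L$ and $x$ large, choose $t'\le t$, large, with $x=m(t')+x_+-L$. Then

$$v_\infty(x,y)\ge v(t,x,y)\ge v(t',x,y).$$

As $x\to\infty$, the outer terms tend to $v_*$ and $\psi(-L,y)$, and the latter is close to $v_*$. The same argument applies to $u$. For bounded $x$, the result is (F1). ∎

*Proof of Proposition 3.2.* The remainders in Theorem 3.1 tend to $0$ uniformly. By Schauder estimates, their time derivatives are uniformly continuous in $t\geq1$. So these derivatives tend to $0$ uniformly as well. Since $m'(t)\to c_*$, this gives the first statement.

Let $\tau$ be the time at which $v(\tau,x,y)=\theta$. It tends to $+\infty$ with $x$, by (5.1). Theorem 3.1 gives $\psi(x-m(\tau)-x_+,y)\to\theta$. As $\psi$ is strictly monotone, $x-m(\tau)$ converges. Inverting $m$ gives the second statement. ∎

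### 5.6 The front away from the road

*Proof of Theorem 4.1.* For bounded $y$, Theorem 3.1 gives $X_\theta=m(t)+O(1)$. If $D>2d$, Lemma 5.5 gives $v\le C(1+\xi)e^{-a\xi}$ for $\xi\ge R$, uniformly in $y$, and the result follows.

Let $D\le2d$, and let $\bar t,\bar y$ be large. Put $L=\min(\bar y,\sqrt{\bar t})$ and $\bar\xi=\frac{p-1}a\ln L$. On $B=(-\frac12,0]\times(0,1)\times(-\frac12,\frac12)$, define

$$\tilde V(s,z_1,z_2)=L^{-p}(\bar t/t)^k\,V(t,\bar\xi+Lz_1,\bar y+Lz_2),\qquad t=\bar t+L^2s .$$

It solves $\mathcal P\tilde V+\tilde{\mathcal N}(\tilde V)=0$, where now

$$\mathcal P=\partial_s-d\Delta+\frac{kL}{at}\partial_{z_1},\qquad0\le\tilde{\mathcal N}(\tilde V)\le CL^3e^{-aLz_1}\tilde V^2 .$$

The drift is positive and uniformly bounded. Note also that

$$v(\bar t,m(\bar t)+\bar\xi+\zeta,\bar y)=Le^{-a\zeta}\,\tilde V(0,\zeta/L,0).\tag{5.13}$$

*Upper bound.* By Lemma 5.5, $V\le C\min(\rho,\sqrt t)^p$, so $\tilde V\le C$ in $B$. Since $v$ is bounded, $\tilde V\le C/L$ on $\{z_1=0\}$. As $\mathcal P\tilde V\le0$, the boundary Lipschitz estimate gives $\tilde V(0,z_1,0)\le C(z_1+1/L)$. So the left side of (5.13) is at most $C(1+\zeta)e^{-a\zeta}$ for $0\le\zeta\le L$. For $\zeta\ge L$ it is at most $C\zeta^pe^{-a\zeta}$, by the bound on $V$. Hence $X_\theta(\bar t,\bar y)\le m(\bar t)+\bar\xi+C$.

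*Lower bound.* Suppose that $\bar y\le2\sqrt{\bar t}$. By Lemmas 5.2 and 5.5, $\tilde V\ge\gamma_0>0$ on $\{z_1=1\}$ for $L$ large. Let $W$ solve $\mathcal PW=0$ in $B$, with parabolic boundary data a fixed nontrivial smooth function, valued in $[0,\gamma_0]$ and supported inside that face. Comparison gives $W\le\gamma_0z_1$. Harnack's inequality and Hopf's lemma give $W(0,z_1,0)\ge\gamma_1z_1$ for $z_1\le\frac12$, with $\gamma_1>0$ independent of $\bar t,\bar y$.

Set $\underline W=\varepsilon\big(W-L^{-1}(1-e^{-aLz_1/2})\big)$. Where $\underline W>0$,

$$\mathcal P\underline W+\tilde{\mathcal N}(\underline W)\le-\varepsilon\frac{da^2}4Le^{-aLz_1/2}+C\varepsilon^2L^3z_1^2e^{-aLz_1}\le0,$$

for a small $\varepsilon$ independent of $L$. Thus $\tilde V\ge\underline W$. Taking $\zeta=2/\gamma_1$ in (5.13), we find $v\ge\gamma$ at that point.

By interior estimates, $v(\bar t,\cdot)\ge\gamma/2$ on a ball of fixed radius around it. In the whole plane, the solution of $v_t=d\Delta v+f(v)$ with such a datum tends to $v_*$ [2]. So the solution in a large fixed disc, with zero boundary values, exceeds $\theta$ at the centre after a fixed time $\tau$. For $\bar y$ large this disc lies in the field, and comparison gives $X_\theta(\bar t+\tau,\bar y)\ge m(\bar t)+\bar\xi$.

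The two bounds prove the first statement. For the second, use the lower bound at $y=\sqrt t$ and the upper bound for all $y$. ∎

## 6. The role of $R_0$ and of the exchange rates

If $D\le2d$, then $ac_*=2\alpha(R_0-1)$. The logarithmic term in the arrival time along the road is then

$$\frac{k}{2\alpha(R_0-1)}\ln|x| ,$$

whose coefficient is large when $R_0$ is close to $1$. For $D<2d$, it is one and a half times the benchmark value of Section 3.1, whatever the exchange rates.

At the threshold $D=2d$, the shape of the front is governed by the dimensionless number

$$\kappa=\frac{2\nu}\mu\sqrt{\frac{\alpha(R_0-1)}d}.$$

As $\kappa$ increases from $0$ to $+\infty$, the coefficient $k'=2-\frac1\pi\arctan\kappa$ decreases from the planar value $2$ to the one-dimensional value $3/2$. The coefficient on the road remains $2$.

## 7. Discussion and conclusions

The main outcomes are the following.

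1. For all parameters with $R_0>1$, the epidemic converges near the road to a travelling pulse. The initial data affect the pulse only through the shifts $x_\pm$.
2. The logarithmic delay along the road takes three values, according to the sign of $D-2d$. A road with $D<2d$ leaves the speed unchanged, but it causes an unbounded additional delay.
3. For $D\le2d$, the front at distance $\sqrt t$ from the road is ahead of the front on the road by $\frac{p-1}{2a}\ln t+O(1)$.

Some questions are not treated here. We have not studied the delay in directions oblique to the road. Lemma 5.8 gives uniqueness of the wave only among solutions with a prescribed amplitude. Finally, if the susceptibles diffuse, the reduction to (2.1) is lost and our method does not apply.
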